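\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\wor}{\mathrm{wor}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Short proofs of tractability results for integration\\ in the Wiener algebra and its subspaces}
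\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dick, Goda and Suzuki proved that the minimal deterministic error for integration in the Wiener algebra equals $1/2$, and that $O(\varepsilon^{-1})$ random function values give error $\varepsilon$ in a logarithmically weighted subspace, whatever the dimension. We give simpler proofs of both theorems. The first uses only compactness and convexity in $\RR^n$. The second uses only the orthogonality of the exponentials, needs no prime numbers, and works on the whole Wiener algebra. We also give short proofs of their three deterministic upper bounds, two of which we improve by a single argument.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications:} 41A55, 42B05, 65D30, 65D32}

\section{Introduction}

\subsection{The integration problem and its complexity}

We study how many function values are needed to approximate
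\[ I_d(f)=\int_{[0,1)^d}f(\bsx)\rd\bsx \]
for $f$ in the unit ball of a normed space $F$ of real-valued functions.

A deterministic algorithm $Q$ evaluates $f$ at $n$ nodes, each of which may depend on the values already seen, and returns an arbitrary function of these values. Its worst-case error is
\[ e^{\wor}(F,Q)=\sup_{\|f\|\le 1}|I_d(f)-Q(f)|. \]
The information complexity $n^{\wor}(\varepsilon,d,F)$ is the least $n$ for which this can be made at most $\varepsilon$. A randomized algorithm is a random choice of a deterministic one. Its error is $\sup_{\|f\|\le1}\EE|I_d(f)-Q(f)|$, its cost is the supremum over $f$ of the expected number of nodes, and $n^{\ran}(\varepsilon,d,F)$ is defined accordingly. The problem is \emph{polynomially tractable} if the complexity is bounded by a polynomial in $\varepsilon^{-1}$ and $d$, and \emph{strongly polynomially tractable} if the bound can be chosen independent of $d$; see \cite{NW08}.

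\subsection{Function spaces and earlier work}

Write $e_{\bsk}(\bsx)=\re^{2\pi\ri\bsk\cdot\bsx}$ and $\hat f(\bsk)=I_d(f\,e_{-\bsk})$. For a weight $r:\ZZ^d\to[1,\infty)$, let $F_{d,r}$ be the space of continuous functions on $[0,1)^d$ with
\[ \|f\|=\sum_{\bsk\in\ZZ^d}|\hat f(\bsk)|\,r(\bsk)<\infty . \]
The choice $r\equiv1$ gives the Wiener algebra $F_{d,1}$. Every $f\in F_{d,r}$ is the sum of its absolutely convergent Fourier series, and we extend it periodically. Hence any linear rule $Q(f)=\sum_h c_hf(\bsx_h)$ with $\sum_hc_h=1$ satisfies
\begin{equation}\label{eq:basic}
|I_d(f)-Q(f)|\le\sum_{\bsk\ne\bszero}|\hat f(\bsk)|\,|Q(e_{\bsk})| .
\end{equation}

For $\bsk\neq\bszero$, let $\kappa(\bsk)=\min\{|k_j|: k_j\ne0\}$, and let
$w(\bsk)=\max\{j:k_j\ne0\}-\min\{j:k_j\ne0\}+1$ be the width of the support of $\bsk$. We consider the weights
\begin{align*}
r_1(\bsk)&=\max(1,\log\kappa(\bsk)), & r_2(\bsk)&=\max(w(\bsk),\log\kappa(\bsk)),\\
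r_3(\bsk)&=\prod_{j=1}^d\max(1,\log|k_j|), & r_4(\bsk)&=\prod_{j=1}^d\max(1,|k_j|),
\end{align*}
where $\log0=-\infty$ and all four weights equal $1$ at $\bsk=\bszero$.

Following work of Dick \cite{D14}, Goda \cite{G23} proved polynomial tractability for $F_{d,r_1}$. Chen and Jiang \cite{CH24} improved the bound, and Krieg \cite{K24} obtained related results for sampling recovery. Our starting point is the paper of Dick, Goda and Suzuki \cite{DGS24}. Its two leading results are the following.
\begin{itemize}
\item[(A)] The minimal deterministic error in $F_{d,1}$ is $1/2$ for all $n,d\ge1$ \cite[Theorem~2.1]{DGS24}.
\item[(B)] If $r\ge r_1$, then $n^{\ran}(\varepsilon,d,F_{d,r})\le C\varepsilon^{-1}$ \cite[Theorem~4.1]{DGS24}.
\end{itemize}
It also contains three deterministic upper bounds \cite[Theorems~3.1, 3.4 and 3.5]{DGS24}, the first of which goes back to \cite{G23b}:
\begin{equation}\label{eq:known}
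n^{\wor}(\varepsilon,d,F_{d,r})\le
\begin{cases}
C\varepsilon^{-3}/\log\varepsilon^{-1} & \text{if } r\ge r_2,\\
Cd^3\varepsilon^{-3}/\log(d\varepsilon^{-1}) & \text{if } r\ge r_3,\\
Cd\varepsilon^{-2}\log(1+\varepsilon^{-1}) & \text{if } r\ge r_4.
\end{cases}
\end{equation}
Here $\varepsilon\in(0,1)$, and $C$ denotes an absolute constant.

The rule we use for (B) is classical: Haselgrove \cite{H61} introduced Ces\`aro-weighted averages along a Kronecker sequence in 1961. The closest randomized method we know is that of Chen, Xu and Zhang \cite{CXZ24}, who work with the root-mean-square error. They combine Gaussian weights along a random progression modulo a large prime with a median, and obtain the rate $(\log n)^2/n$ in subspaces of the Wiener algebra. Their sample size does not depend on the decay of the Fourier coefficients, provided the prime is large enough.

\subsection{Outline of the results}

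We prove (A), (B) and \eqref{eq:known} in full, without using any lemma of \cite{DGS24}.
\begin{enumerate}
\item (Theorem~\ref{thm:lower}) The proof of (A) in \cite{DGS24} quotes the optimality of non-adaptive linear rules, distinguishes two cases by the size of the coefficients, and applies Dirichlet's approximation theorem with explicit parameters. We keep its high-frequency cosine, but treat an arbitrary algorithm directly. The Bolzano--Weierstrass theorem and one convex combination replace all three steps.

\item (Theorem~\ref{thm:ran}) The proof of (B) in \cite{DGS24} uses lattice rules with a random prime number of points, as in \cite{KKNU19}. It counts solutions of congruences, prime divisors, and primes in an interval. We replace all of this by the mean value of the Fej\'er kernel, and obtain $n^{\ran}\le3\varepsilon^{-1}$ with no condition on $r$.

\item (Theorem~\ref{thm:width}) For $r_2$, the construction and the two arithmetic facts behind it are essentially those of \cite{G23,G23b,DGS24}. Here we only shorten the argument, to the estimate of one probability.

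\item (Theorem~\ref{thm:product}) Derandomizing the proof of (B) gives $n^{\wor}\le98\,d\varepsilon^{-2}$ for $r\ge r_3$. This improves both remaining bounds in \eqref{eq:known}, and avoids counting the points of a hyperbolic cross.
\end{enumerate}

\section{The lower bound}

We begin with (A). The idea is that finitely many samples cannot distinguish a constant $t<1$ from all mean-zero functions in the unit ball.

\begin{theorem}\label{thm:lower}
For all $n,d\ge1$, the minimal worst-case error in $F_{d,1}$ of deterministic algorithms with $n$ nodes equals $1/2$. In particular, $n^{\wor}(\varepsilon,d,F_{d,1})=\infty$ for $\varepsilon<1/2$.
\end{theorem}

\begin{proof}
Let $Q$ be any algorithm and let $0<t<1$. Denote by $\bsx_1,\ldots,\bsx_n$ the nodes that $Q$ uses for the constant function $t$, and by $y_1,\ldots,y_n$ their first coordinates. The set
\[ K=\{(g(\bsx_1),\ldots,g(\bsx_n)) : \|g\|\le1,\ I_d(g)=0\}\subset\RR^n \]
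is convex and symmetric about the origin.

The bounded sequence $(\re^{2\pi\ri ky_1},\ldots,\re^{2\pi\ri ky_n})$, $k\in\NN$, has two terms $k<\ell$ as close together as we wish. For $q=\ell-k$, all the numbers $\re^{2\pi\ri qy_h}$ are then close to $1$. Since $\bsx\mapsto\cos(2\pi qx_1)$ has norm $1$ and integral $0$, the vector $\bsone=(1,\ldots,1)$ lies in the closure of $K$, and therefore in its linear span.

Being convex and symmetric, $K$ contains a neighbourhood of the origin in this span. So we can pick $\bsv\in K$ so close to $\bsone$ that $\bsu=\frac{t}{1-t}(\bsone-\bsv)\in K$. Then
\[ t\bsone=t\bsv+(1-t)\bsu\in K . \]
Thus some $g$ with $\|g\|\le1$ and $I_d(g)=0$ equals $t$ at every $\bsx_h$. On input $g$, the algorithm successively chooses the same nodes and sees the same values as on input $t$, so it gives the same output. The two integrals differ by $t$, whence $e^{\wor}(F_{d,1},Q)\ge t/2$. Now let $t\to1$.

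The value $1/2$ is attained by the rule $f(\bszero)/2$ from \cite{DGS24}, because
\[ \Big|I_d(f)-\frac{f(\bszero)}{2}\Big|=\frac12\Big|\hat f(\bszero)-\sum_{\bsk\ne\bszero}\hat f(\bsk)\Big|\le\frac{\|f\|}{2}. \qedhere \]
\end{proof}

\begin{remark}
The recurrence of the points $(qy_1,\ldots,qy_n)$ modulo $1$ is the one idea that our proof shares with the lower bound in \cite{DGS24}. The theorem itself implies this recurrence. Indeed, let $Q$ be the equal-weight rule with nodes $0,y_1,\ldots,y_n$, and let $\theta=\sup_{q\ne0}|Q(e_q)|\le1$. The rule $Q/(1+\theta)$ has error at most $\theta/(1+\theta)$ in $F_{1,1}$. The theorem therefore forces $\theta=1$, which means that all $\re^{2\pi\ri qy_h}$ can be made close to $1$ with the same $q\neq0$.
\end{remark}

\section{The upper bound in the randomized setting}

The next theorem contains (B).

\begin{theorem}\label{thm:ran}
For every weight $r\ge1$, every $d\in\NN$ and every $\varepsilon\in(0,1)$,
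\[ n^{\ran}(\varepsilon,d,F_{d,r})\le 2\lceil\varepsilon^{-1}\rceil-1\le3\varepsilon^{-1}. \]
\end{theorem}

For $m\in\NN$ and $\bsz\in[0,1)^d$, consider the rule
\[ Q_{m,\bsz}(f)=\frac1{m^2}\sum_{a,b=1}^m f\big((a-b)\bsz\big). \]
It uses only the $2m-1$ nodes $h\bsz$ modulo $1$ with $|h|<m$, and its coefficients sum to $1$.

\begin{lemma}\label{lem:fejer}
If $\bsk\ne\bszero$, then $0\le Q_{m,\bsz}(e_{\bsk})\le1$ for all $\bsz$, and $\int_{[0,1)^d}Q_{m,\bsz}(e_{\bsk})\rd\bsz=1/m$.
\end{lemma}

\begin{proof}
Both claims follow from
\[ Q_{m,\bsz}(e_{\bsk})=\frac1{m^2}\sum_{a,b=1}^m\re^{2\pi\ri(a-b)\bsk\cdot\bsz}=\bigg|\frac1m\sum_{a=1}^m\re^{2\pi\ri a\bsk\cdot\bsz}\bigg|^2, \]
since only the $m$ terms with $a=b$ have a non-zero integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ran}]
Choose $\bsz$ uniformly in $[0,1)^d$ and take $m=\lceil\varepsilon^{-1}\rceil$. By \eqref{eq:basic} and Lemma~\ref{lem:fejer},
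\[ \EE|I_d(f)-Q_{m,\bsz}(f)|\le\sum_{\bsk\ne\bszero}|\hat f(\bsk)|\,\EE\,Q_{m,\bsz}(e_{\bsk})=\frac1m\sum_{\bsk\ne\bszero}|\hat f(\bsk)|\le\varepsilon\|f\|. \qedhere \]
\end{proof}

\begin{remark}
A lattice rule with $p$ points confuses every frequency in $p\ZZ^d$ with $\bszero$. This is why \cite{DGS24} needs a random prime and the weight $r_1$. With a real generator, $\bsk\cdot\bsz$ is uniform modulo $1$ for every $\bsk\ne\bszero$, so there are no exceptional frequencies. Summing over differences $a-b$ makes $Q_{m,\bsz}(e_{\bsk})$ non-negative, so the absolute values in \eqref{eq:basic} cost nothing.
\end{remark}

\section{Upper bounds in the deterministic setting}

By \eqref{eq:basic}, it is enough to find a linear rule whose coefficients sum to $1$ and which satisfies
\begin{equation}\label{eq:goal}
|Q(e_{\bsk})|\le\varepsilon\,r(\bsk)\qquad\text{for all }\bsk\ne\bszero .
\end{equation}

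\subsection{An explicit rule for $F_{d,r_2}$}

\begin{theorem}\label{thm:width}
There is an absolute constant $C$ such that, for $r\ge r_2$, $d\in\NN$ and $\varepsilon\in(0,1)$,
\[ n^{\wor}(\varepsilon,d,F_{d,r})\le C\varepsilon^{-3}/\log\varepsilon^{-1}. \]
\end{theorem}

Let $\PP_m$ be the set of primes in $(m,2m]$. We use the Chebyshev-type estimate
\[ c_1\frac{m}{\log m}\le|\PP_m|\le c_2\frac{m}{\log m}\qquad(m\ge2) \]
with absolute constants $c_1,c_2>0$; see \cite[Corollaries~1--3]{RS62}. Let $Q$ be the equal-weight rule with nodes
\[ \frac hp\,(\ell,\ell^2,\ldots,\ell^d)\bmod1,\qquad p\in\PP_m,\quad1\le\ell\le m,\quad1\le h\le p, \]
counted with multiplicity. This is a truncated version of the second union of Korobov $p$-sets in \cite{G23,DGS24}.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Fix $\bsk\ne\bszero$ and draw a triple $(p,\ell,h)$ uniformly. Each prime occurs with probability at most $2/|\PP_m|$, and given $p$, the indices $\ell$ and $h$ are independent and uniform. Averaging over $h$ gives
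\[ Q(e_{\bsk})=\Pr\big[\,p\text{ divides }k_1\ell+k_2\ell^2+\cdots+k_d\ell^d\,\big]. \]
At most $\log\kappa(\bsk)/\log m$ primes larger than $m$ divide $\kappa(\bsk)$. Modulo any other $p\in\PP_m$, the polynomial $\sum_jk_jX^j$ is a power of $X$ times a non-zero polynomial of degree less than $w(\bsk)$. It therefore has fewer than $w(\bsk)$ roots among the distinct non-zero residues $1,\ldots,m$. Consequently,
\[ 0\le Q(e_{\bsk})\le\frac{2\log\kappa(\bsk)}{|\PP_m|\log m}+\frac{w(\bsk)}m\le\frac{c_3\,r_2(\bsk)}m,\qquad c_3=1+\frac2{c_1}. \]
So \eqref{eq:goal} holds for $m=\lceil c_3\varepsilon^{-1}\rceil\ge2$. The number of nodes is at most $2c_2m^3/\log m$, and $\varepsilon^{-1}\le m\le(c_3+1)\varepsilon^{-1}$.
\end{proof}

\begin{remark}
The choice of the second family of $p$-sets matters. The bound in \cite[Lemma~3.2]{DGS24} for the first family, $(h,h^2,\ldots,h^d)/p^2$, does not hold as stated. For $p=d=2$ and $\bsk=(0,1)$, the normalized exponential sum is $(1+\ri)/2$, while the stated bound is $1/2$. The theorems of \cite{DGS24} are unaffected, since the second family suffices.
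\end{remark}

\subsection{An existence result for $F_{d,r_3}$ and $F_{d,r_4}$}

Like \cite{HNWW01,CH24} and \cite[Theorem~3.5]{DGS24}, we select the nodes at random. We apply the usual exponential moment method to the rules of Lemma~\ref{lem:fejer}, with a weighted sum over all frequencies in place of a truncation.

\begin{theorem}\label{thm:product}
For $r\ge r_3$, $d\in\NN$ and $\varepsilon\in(0,1)$, we have $n^{\wor}(\varepsilon,d,F_{d,r})\le98\,d\varepsilon^{-2}$.
\end{theorem}

\begin{proof}
Let $\bsz_1,\ldots,\bsz_{dm}$ be independent and uniform in $[0,1)^d$, and put $S(\bsk)=\sum_{i=1}^{dm}Q_{m,\bsz_i}(e_{\bsk})$. Since $\re^y\le1+2y$ on $[0,1]$, Lemma~\ref{lem:fejer} gives $\EE\,\re^{S(\bsk)}\le(1+2/m)^{dm}\le\re^{2d}$ for $\bsk\ne\bszero$. Hence
\[ \EE\sum_{\bsk\ne\bszero}\frac{\re^{S(\bsk)}}{r_4(\bsk)^2}\le\re^{2d}\Big(1+\frac{\pi^2}3\Big)^d\le\re^{4d}. \]
Fix an outcome for which the sum is at most $\re^{4d}$. Each of its terms then obeys the same bound, so
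\[ 0\le S(\bsk)\le4d+2\sum_{j=1}^d\log\max(1,|k_j|)\le6d\,r_3(\bsk)\qquad\text{for all }\bsk\ne\bszero . \]
The average of the $dm$ rules $Q_{m,\bsz_i}$ therefore satisfies \eqref{eq:goal} for $m=\lceil6\varepsilon^{-1}\rceil\le7\varepsilon^{-1}$. It has at most $2dm^2\le98\,d\varepsilon^{-2}$ nodes.
\end{proof}

\begin{remark}
Theorem~\ref{thm:product} implies the second bound in \eqref{eq:known}, because $0<\log(d\varepsilon^{-1})\le d\varepsilon^{-1}$. It implies the third, because $r_4\ge r_3$ and $\log(1+\varepsilon^{-1})\ge\log2$. If an explicit rule is wanted for the second bound, as in \cite{DGS24}, apply Theorem~\ref{thm:width} with $\varepsilon/d$ in place of $\varepsilon$ and use $r_2\le d\,r_3$.
\end{remark}

\end{document}
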